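\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

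\title[Failure of the full Hao--Ng isomorphism]{An elementary proof of the failure of the full Hao--Ng isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short $\rC^*$-algebraic proofs, in full generality, of the three obstructions of Dor-On and Thompson to the isomorphism $\cO_X\rtimes G\cong\cO_{X\rtimes G}$. We also show that the isomorphism fails for a regular correspondence whenever $G$ is a non-amenable locally compact group. That counterexample uses only one partial isometry and the absence of an invariant mean.
\end{abstract}
\maketitle

\section{Introduction}

An action of a locally compact group $G$ on a $\rC^*$-correspondence $(\A,X)$ produces two $\rC^*$-algebras with the same generators. One is the full crossed product $\cO_X\rtimes G$ of the Cuntz--Pimsner algebra. The other is the Cuntz--Pimsner algebra $\cO_{X\rtimes G}$ of the full crossed product correspondence. The full Hao--Ng problem asks whether matching the generators gives an isomorphism.

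Hao and Ng \cite{HN} proved that it does when $G$ is amenable. For general groups, B\'edos, Kaliszewski, Quigg and Robertson \cite{BKQR} related the problem to the behaviour of Katsura's ideal, and Katsoulis and Ramsey \cite{KR} recast it in terms of non-self-adjoint crossed products. Dor-On and Thompson \cite{DT} answered it negatively by proving the following three theorems, and by giving examples that satisfy the hypotheses of the last two.

\begin{theoremx}\label{A}
Every countable discrete non-amenable group $G$ has a generalized gauge action on the $\bC$-correspondence $X=\ell^2(\bN)$ for which the generator-preserving surjection $\cO_X\rtimes G\to\cO_{X\rtimes G}$ has non-zero kernel.
\end{theoremx}

\begin{theoremx}\label{B}
Let a non-abelian free group $\bF$ act trivially on a hyperrigid correspondence $(\A,X)$. If $\cO_X$ has the weak expectation property (WEP) and $\A$ does not, then the generator-preserving surjection $\cO_{X\rtimes\bF}\to\cO_X\rtimes\bF$ has non-zero kernel.
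\end{theoremx}

\begin{theoremx}\label{C}
Consider a generalized gauge action of a locally compact group $G$ on a hyperrigid correspondence $(\A,X)$. If $\cO_X\rtimes G\to\cO_X\rtimes_rG$ is injective and $\A\rtimes G\to\A\rtimes_rG$ is not, then the generator-preserving surjection $\cO_{X\rtimes G}\to\cO_X\rtimes G$ has non-zero kernel.
\end{theoremx}

In contemporaneous work, Mukohara and Suzuki \cite[Theorem 7.4]{MS} gave a short $\rC^*$-algebraic construction of full regular counterexamples with discrete exact acting groups. As noted in \cite{DT}, these satisfy the hypotheses of Theorem \ref{C}.

We prove Theorems \ref{A}, \ref{B} and \ref{C} directly, including the existence of the surjections. For Theorem \ref{A}, the action and the idea of placing an element of $\ker\lambda$ in Katsura's ideal are taken from \cite{DT}. The verification there uses the Toeplitz crossed product theorem of \cite{BKQR}, Katsura's description of the kernel of the Toeplitz extension, a model for $X\rtimes G$, and Fell's absorption principle. We replace these by two identities between generators, and write down an element of the kernel.

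Theorems \ref{B} and \ref{C} both come from non-injectivity of $\A\rtimes G\to\cO_X\rtimes G$, a phenomenon already present in \cite{DT} and \cite{MS}. In \cite{DT} they are obtained through tensor algebras, $\rC^*$-envelopes and the main results of \cite{KR}. Here an approximate unit argument constructs the surjection, and each theorem is then a commuting square.

The earlier regular counterexamples also establish a regularity property of $\cO_X$: either the WEP, or equality of its full and reduced crossed products. No such property is needed to refute the isomorphism. It is enough to make a copy of $\bC$ in $\A$ equivalent, inside $\cO_X$, to the unit of an algebra with no invariant state. This takes a few lines, involves no amenable action and no computation of $\cO_X$, and applies to non-exact groups as well.

\begin{theoremx}\label{D}
Every non-amenable locally compact group $G$ has a generalized gauge action on a regular correspondence $X$, coming from a compact topological graph, for which there is no generator-preserving isomorphism $\cO_{X\rtimes G}\cong\cO_X\rtimes G$.
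\end{theoremx}

Thus the conclusion of the theorem of Hao and Ng characterizes amenability.

Section \ref{s:prelim} fixes notation and lists the standard facts that we use. Section \ref{s:inj} contains two observations on injectivity. Theorem \ref{A} is proved in Subsection \ref{ss:cuntz}. Theorems \ref{B}, \ref{C} and \ref{D} are proved in Subsection \ref{ss:hr}, which ends with examples for Theorems \ref{B} and \ref{C}. A reader who wants only a counterexample needs just Lemma \ref{l:state} and Theorem \ref{t:regular}.

\section{Preliminaries}\label{s:prelim}

\subsection{C*-dynamical systems}

Groups are locally compact and Hausdorff, and actions are point-norm continuous. Our reference for crossed products is \cite{W}. An equivariant $*$-homomorphism $\cC\to\D$ induces $*$-homomorphisms $\cC\rtimes G\to\D\rtimes G$ and $\cC\rtimes_rG\to\D\rtimes_rG$. The second of these is injective when $\cC\to\D$ is. For unital $\D$, the inclusion of the scalars gives a canonical map $\rC^*(G)\to\D\rtimes G$. We write $\chi$ for the trivial character of $\rC^*(G)$ and $\lambda$ for the left regular representation.

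Let $\rC_{ub}(G)$ be the $\rC^*$-algebra of bounded continuous functions on $G$ whose left translates vary continuously in norm. For discrete $G$ this is $\ell^\infty(G)$. The group $G$ is \emph{amenable} if $\rC_{ub}(G)$ has an invariant state.

For a trivial action, $\D\rtimes G=\D\otimes_{\max}\rC^*(G)$. As in \cite{DT}, we use the WEP in its tensorial form \cite[Proposition 1.1]{Kir}: for any fixed non-abelian free group $\bF$, the algebra $\D$ has the WEP exactly when $\D\otimes_{\max}\rC^*(\bF)\to\D\otimes_{\min}\rC^*(\bF)$ is injective.

\subsection{Cuntz--Pimsner algebras and crossed products of correspondences}

A \emph{correspondence} $(\A,X)$ is a right Hilbert $\A$-module $X$ with a left action $\varphi_X$ of $\A$ by adjointable operators. As in \cite{DT}, the left action is always non-degenerate. The operators $\theta_{x,y}=x\langle y,\cdot\,\rangle$ span a dense subspace of $\K(X)$, and \emph{Katsura's ideal} is
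\[
J_X=\varphi_X^{-1}(\K(X))\cap(\ker\varphi_X)^\perp .
\]
On this ideal $\varphi_X$ is injective, hence isometric. We call $X$ \emph{regular} if $J_X=\A$, and \emph{hyperrigid} if $\varphi_X(J_X)X$ spans a dense subspace of $X$. By \cite{Kim}, the latter is equivalent to hyperrigidity of the tensor algebra. Regular correspondences are hyperrigid.

A \emph{representation} $(\rho,t)$ of $(\A,X)$ in a $\rC^*$-algebra consists of a $*$-homomorphism $\rho$ on $\A$ and a linear map $t$ on $X$ such that
\[
t(x)^*t(y)=\rho(\langle x,y\rangle),\qquad \rho(a)t(x)=t(\varphi_X(a)x).
\]
It determines a $*$-homomorphism $\psi_t$ on $\K(X)$ with $\psi_t(\theta_{x,y})=t(x)t(y)^*$, and one has $\psi_t(k)t(x)=t(kx)$. The representation is \emph{covariant} if $\rho=\psi_t\circ\varphi_X$ on $J_X$. The algebras $\T_X$ and $\cO_X$ are universal for representations and for covariant representations, respectively. We use two basic facts about them.
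\begin{itemize}
\item The canonical maps of $\A$ and $X$ into $\T_X$ and $\cO_X$ are injective \cite[Proposition 4.11]{Kat}. We usually treat them as inclusions.
\item (Gauge-invariant uniqueness \cite[Theorem 6.4]{Kat}.) Suppose that $(\rho,t)$ is covariant, that $\rho$ is injective, and that an action $\gamma$ of $\bT$ on the target satisfies $\gamma_z\circ\rho=\rho$ and $\gamma_z\circ t=zt$. Then the induced map on $\cO_X$ is injective.
\end{itemize}
The second fact is not needed for Theorems \ref{A}--\ref{D}. It enters only in converse statements and in the closing examples.

A \emph{generalized gauge action} is an action $\alpha$ of $G$ on $\T_X$ that leaves $\A$ and $X$ invariant. It preserves $J_X$, so it descends to $\cO_X$. Throughout, we write
\[
\B=\A\rtimes G,\qquad Y=X\rtimes G
\]
for the closures of $\rC_c(G,\A)$ and $\rC_c(G,X)$ in $\T_X\rtimes G$. Multiplication and the inner product $\langle y,y'\rangle=y^*y'$ make $Y$ a correspondence over $\B$. The norm on $\B$ is indeed the full crossed product norm, because any covariant representation of $(\A,G)$ is the vacuum summand of the covariant representation that it induces on Fock space, and the latter extends to $(\T_X,G)$.

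Restricting the quotient map $\T_X\rtimes G\to\cO_X\rtimes G$ gives a representation
\[
\pi:\B\to\cO_X\rtimes G,\qquad t:Y\to\cO_X\rtimes G
\]
of $(\B,Y)$. A $*$-homomorphism between $\cO_Y$ and $\cO_X\rtimes G$, in either direction, is \emph{generator-preserving} if it matches each $b\in\B$ with $\pi(b)$ and each $y\in Y$ with $t(y)$.

\section{Injectivity properties for full crossed products}\label{s:inj}

Non-amenability enters through the following folklore lemma. See \cite{BEW} for a systematic study of the failure of full crossed products to preserve inclusions.

\begin{lemma}\label{l:state}
Let $G$ act on a unital $\rC^*$-algebra $\D$ with no invariant state. Then the kernel of $\rC^*(G)\to\D\rtimes G$ contains an element $a$ with $\chi(a)=1$.
\end{lemma}

\begin{proof}
Otherwise $\chi$ vanishes on the kernel and defines a state on the image. Extend this state to $\D\rtimes G$, and let $\sigma\rtimes U$ be its GNS representation, with cyclic unit vector $\xi$. Then $\int f(g)\langle U_g\xi,\xi\rangle\,dg=\int f(g)\,dg$ for all $f\in\rC_c(G)$. So $\langle U_g\xi,\xi\rangle=1$, that is, $U_g\xi=\xi$, for all $g$. Hence $\langle\sigma(\cdot)\xi,\xi\rangle$ is an invariant state on $\D$, a contradiction.
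\end{proof}

Next we construct the surjection appearing in Theorems \ref{B} and \ref{C}. The statement can be extracted from the non-self-adjoint theory in \cite{KR}. For $\rC^*$-algebraic treatments under additional hypotheses, see \cite[Section 4]{BKQR} and, for regular correspondences, \cite{MS}. The device of passing an approximate unit through an isometric left action also appears in \cite[Section 2]{MS}.

\begin{proposition}\label{p:map}
If $X$ is hyperrigid, then there is a generator-preserving surjection $\Upsilon:\cO_Y\to\cO_X\rtimes G$. It is injective if and only if $\pi$ is injective.
\end{proposition}

\begin{proof}
We view each $\rC^*$-algebra inside the multiplier algebra of its crossed product. Since $X$ is non-degenerate, $\cO_X\A$ is dense in $\cO_X$. Thus $\cO_X\pi(\B)$ spans a dense subspace of $\cO_X\rtimes G$, and $\pi(\B)$ contains an approximate unit for $\cO_X\rtimes G$. Checking on compactly supported functions gives
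\begin{equation}\label{e:mult}
\A\pi(\B)\subset\pi(\B),\qquad X\pi(\B)\subset t(Y),\qquad X^*\pi(\B)=(\pi(\B)X)^*\subset t(Y)^*.
\end{equation}
Let $\E$ be the $\rC^*$-algebra generated by $\pi(\B)$ and $t(Y)$. As $\pi(\B)\E$ is dense in $\E$, \eqref{e:mult} gives $\cO_X\E\subset\E$. So $\E$ contains $\cO_X\pi(\B)$, and $\E=\cO_X\rtimes G$.

To obtain $\Upsilon$, it remains to show that $d=\pi(b)-\psi_t(\varphi_Y(b))$ vanishes for each $b\in J_Y$. Let $(e_i)$ be an approximate unit for $J_X$. We show that $e_id=0$ and that $e_id\to d$.

For $y\in Y$, both $t(y)^*\pi(b)$ and $t(y)^*\psi_t(\varphi_Y(b))$ equal $t(b^*y)^*$, so $t(Y)^*d=0$. By \eqref{e:mult} we get $\pi(\B)X^*d=0$, and therefore $X^*d=0$. In $\cO_X$, the ideal $J_X$ lies in the closed span of $XX^*$. Hence $e_id=0$.

By hyperrigidity, $e_ix\to x$ uniformly on compact subsets of $X$. So $e_iy\to y$ for $y\in\rC_c(G,X)$, and then for all $y\in Y$. Since $\varphi_Y(b)$ is compact, it follows that
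\[
e_i\psi_t(\varphi_Y(b))\to\psi_t(\varphi_Y(b))\qquad\text{and}\qquad\varphi_Y(e_ib)\to\varphi_Y(b)
\]
in norm. The elements $e_ib$ and $b$ lie in the ideal $J_Y$, on which $\varphi_Y$ is isometric. Thus $e_ib\to b$, and so $e_id\to d$.

Finally, $\Upsilon$ restricts to $\pi$ on $\B\subset\cO_Y$, so $\pi$ is injective if $\Upsilon$ is. The converse follows from gauge-invariant uniqueness, since the gauge action on $\cO_X$ commutes with $G$ and so passes to $\cO_X\rtimes G$.
\end{proof}

\section{Failure of the Hao--Ng isomorphism for full crossed products}

We begin with $\cO_\infty$, where $\cO_Y$ satisfies a relation that $\cO_X\rtimes G$ does not. For hyperrigid correspondences the roles are reversed.

\subsection{The obstruction for a non-hyperrigid C*-correspondence}\label{ss:cuntz}

Let $G$ be a countable discrete non-amenable group, and let $X=\ell^2(\bN)$. Since $G$ is infinite, we may label an orthonormal basis of $X$ as $\{s\}\cup\{s_h:h\in G\}$. Here $J_X=0$, so $\T_X=\cO_X=\cO_\infty$ is universal for isometries $s$ and $s_h$ with mutually orthogonal ranges. Following \cite{DT}, define a generalized gauge action by
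\[
\alpha_g(s)=s,\qquad\alpha_g(s_h)=s_{gh}.
\]
Inside $\cO_\infty\rtimes G$, the algebra $\B=\rC^*(G)$ is generated by the canonical unitaries $u_g$, and $Y$ is the closed span of $s\B$ and the spaces $s_h\B$.

The copies of $s$ and $s_h$ in $\cO_Y$ are again isometries with orthogonal ranges, and the copies of the $u_g$ permute them in the same way by conjugation. The universal properties of $\cO_\infty$ and of the full crossed product therefore give a generator-preserving map $q:\cO_\infty\rtimes G\to\cO_Y$. It is surjective because its range contains $\B$ and $Y$. The next result proves Theorem \ref{A}.

\begin{theorem}\label{t:cuntz}
Let $a\in\rC^*(G)$ be given by Lemma \ref{l:state} for $\D=\ell^\infty(G)$. Then $a(1-ss^*)$ is a non-zero element of $\ker q$.
\end{theorem}

\begin{proof}
We have $\lambda(a)=0$, because $\lambda$ factors through the representation of $\ell^\infty(G)\rtimes G$ on $\ell^2(G)$. For all $b\in\rC^*(G)$ and $h\in G$,
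\begin{equation}\label{e:two}
s^*bs=b,\qquad s_h^*bs_h=\langle\lambda(b)\delta_e,\delta_e\rangle1.
\end{equation}
Indeed, for $b=u_g$ these follow from $u_gs=su_g$ and $u_gs_h=s_{gh}u_g$.

The first identity in \eqref{e:two} shows that $\varphi_Y$ is injective. The second, with $b=a^*a$, shows that $as_h=0$ for all $h$. So $ay=ass^*y$ for all $y\in Y$, which says that $\varphi_Y(a)=\theta_{as,s}$. Hence $a\in J_Y$, and covariance in $\cO_Y$ gives $q(a)=q(as)q(s)^*$. That is, $q(a(1-ss^*))=0$.

Now represent $\cO_\infty\rtimes G$ on the Fock space, whose orthonormal basis is the set of finite words in the letters $s$ and $s_h$. Each isometry adds its letter on the left, and $G$ acts letter by letter. The empty word $\Omega$ is fixed by $G$ and satisfies $s^*\Omega=0$. Therefore $a(1-ss^*)\Omega=\chi(a)\Omega=\Omega\neq0$.
\end{proof}

\subsection{The obstructions for hyperrigid C*-correspondences}\label{ss:hr}

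The next two results contain Theorems \ref{B} and \ref{C}.

\begin{theorem}\label{t:wep}
Let a non-abelian free group $\bF$ act trivially on a hyperrigid correspondence $(\A,X)$, and suppose that $\cO_X$ has the WEP. Then $\Upsilon$ is injective if and only if $\A$ has the WEP.
\end{theorem}

\begin{proof}
In the commuting square
\[
\begin{CD}
\A\otimes_{\max}\rC^*(\bF) @>{\pi}>> \cO_X\otimes_{\max}\rC^*(\bF)\\
@VVV @VVV\\
\A\otimes_{\min}\rC^*(\bF) @>>> \cO_X\otimes_{\min}\rC^*(\bF)
\end{CD}
\]
the bottom and right arrows are injective. So $\pi$ has the same kernel as the left arrow, and Proposition \ref{p:map} applies.
\end{proof}

\begin{theorem}\label{t:red}
Consider a generalized gauge action of $G$ on a hyperrigid correspondence $(\A,X)$. If $\A\rtimes G\to\A\rtimes_rG$ is injective, then so is $\Upsilon$. The converse holds when $\cO_X\rtimes G\to\cO_X\rtimes_rG$ is injective.
\end{theorem}

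\begin{proof}
In the commuting square
\[
\begin{CD}
\A\rtimes G @>{\pi}>> \cO_X\rtimes G\\
@VVV @VVV\\
\A\rtimes_rG @>>> \cO_X\rtimes_rG
\end{CD}
\]
the bottom arrow is injective. So $\ker\pi$ is contained in the kernel of the left arrow, with equality when the right arrow is injective. Apply Proposition \ref{p:map}.
\end{proof}

All of our regular examples come from one construction. It is a two-summand variant of the construction in \cite[Example 7.7]{Kat}, which goes back to Ozawa and is the one used in \cite{DT}. Let $G$ act on a unital $\rC^*$-algebra $\D$, and let $\cC\subset\D$ be an invariant $\rC^*$-subalgebra containing the unit. Put
\[
\A=\cC\oplus\D,\qquad X=X(\cC,\D)=\{[x,y]:x,y\in\D\},
\]
with the operations
\[
(c,d)\cdot[x,y]\cdot(c',d')=[cxd',dyd'],\qquad
\langle[x,y],[x',y']\rangle=(0,x^*x'+y^*y').
\]
The left action is unital and injective, and
\begin{equation}\label{e:compact}
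\varphi_X(c,d)=\theta_{[c,0],[1,0]}+\theta_{[0,d],[0,1]}.
\end{equation}
So $X$ is regular. Letting $G$ act in each coordinate gives a generalized gauge action.

When $\cC=\bC$ and $\D=\rC(Z)$, this is the correspondence of a compact topological graph with vertex space $\{*\}\sqcup Z$ and edge space $Z\sqcup Z$. Each point of $Z$ is the source of one edge to $*$ and of one loop. Theorem \ref{D} is therefore the case $\D=\rC_{ub}(G)$ of the following result.

\begin{theorem}\label{t:regular}
Suppose that $\D$ has no invariant state, and let $X=X(\bC,\D)$. Then $\pi$ is not injective, and there is no generator-preserving isomorphism $\cO_{X\rtimes G}\cong\cO_X\rtimes G$.
\end{theorem}

\begin{proof}
The element $v=[1,0]$ of $\cO_X$ is fixed by $G$. It satisfies $v^*v=(0,1)$, and $vv^*=(1,0)$ by \eqref{e:compact}. So $d\mapsto v(0,d)v^*$ is an equivariant $*$-homomorphism $\D\to\cO_X$ that sends $1$ to $(1,0)$. On the first summand of $\B=\rC^*(G)\oplus(\D\rtimes G)$, the map $\pi$ therefore factors as
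\[
\rC^*(G)\longrightarrow\D\rtimes G\longrightarrow\cO_X\rtimes G.
\]
By Lemma \ref{l:state}, $\pi$ is not injective. Since $\B$ does embed in $\cO_{X\rtimes G}$, no isomorphism can preserve the generators.
\end{proof}

\begin{remark}
The module $X(\bC,\D)$ is not full, but the same argument gives full examples. As in \cite[Example 7.7]{Kat}, let $\A=\bigoplus_{n\in\bZ}\A_n$, where $\A_n=\bC$ for $n\leq0$ and $\A_n=\D$ for $n\geq1$. Let $X=\A$, with left action $(a\cdot x)_n=a_{n-1}x_n$. This correspondence is full and regular. The unit of $\A_1$, viewed in $X$, is a $G$-fixed element $v\in\cO_X$ with $v^*v=1_{\A_1}$ and $vv^*=1_{\A_0}$. So on the summand $\A_0\rtimes G=\rC^*(G)$, the map $\pi$ again factors through $\D\rtimes G$.
\end{remark}

It remains to see that the hypotheses of Theorems \ref{B} and \ref{C} can be met. In \cite{DT} this is done by transferring properties to $\cO_X$ from its gauge-fixed subalgebra, in one case by a theorem of Ozawa and Suzuki \cite{OS}. For our correspondences, $\cO_X$ can simply be written down.

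\begin{lemma}\label{l:matrix}
For $X=X(\cC,\D)$ there is an equivariant isomorphism $\cO_X\cong\bM_2(\rC(\bT))\otimes\D$, where $G$ acts trivially on the first factor.
\end{lemma}

\begin{proof}
Let $z$ be the coordinate function on $\bT$. The maps
\[
(c,d)\mapsto\begin{pmatrix}c&0\\0&d\end{pmatrix},\qquad
[x,y]\mapsto z\begin{pmatrix}0&x\\0&y\end{pmatrix}
\]
form an injective equivariant representation, which is covariant by \eqref{e:compact}. Its range contains $ze_{12}$, $ze_{22}$ and $e_{22}\otimes\D$, and these generate the target. Rotation of $\bT$ provides a gauge action, so gauge-invariant uniqueness applies.
\end{proof}

\begin{example}
Let $\D$ be the algebra of all bounded operators on $\ell^2(\bF_2)$, and let $\cC=\rC^*_\lambda(\bF_2)$. Then $\D$ is injective and so has the WEP, while $\cC$ does not \cite[Proposition 3.6.9]{BO}. In its tensorial form, the WEP clearly passes to direct summands and to tensor products with nuclear algebras. So $\A=\cC\oplus\D$ lacks the WEP, while $\cO_X$ has it by Lemma \ref{l:matrix}. Thus $X(\cC,\D)$ satisfies the hypotheses of Theorem \ref{B}.
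\end{example}

\begin{example}
Let a discrete non-amenable group $G$ act amenably on a compact space $Z$, so that $\rC(Z)\rtimes G=\rC(Z)\rtimes_rG$ \cite[Theorem 4.3.4]{BO}. One may take a non-amenable hyperbolic group acting on its Gromov boundary \cite[Theorem 5.3.15]{BO}. For $X=X(\bC,\rC(Z))$, Lemma \ref{l:matrix} and nuclearity of $\bM_2(\rC(\bT))$ give
\[
\cO_X\rtimes G=\bM_2(\rC(\bT))\otimes(\rC(Z)\rtimes G)=\cO_X\rtimes_rG
\]
canonically. On the other hand, $\A\rtimes G\to\A\rtimes_rG$ restricts to $\lambda$ on the summand $\rC^*(G)$, so it is not injective. Thus the hypotheses of Theorem \ref{C} hold for the regular correspondence of a compact topological graph.
\end{example}

\end{document}
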